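\documentclass[prd,preprint,showpacs]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Exact formula for the emergence of space in general theories of gravity and a bound on the horizon entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Padmanabhan attributed the expansion of the universe to the difference between the surface and bulk degrees of freedom of its horizon. Ai, Hu, Chen and Deng sought one formula of this kind for all gravity theories, with $N_{sur}=4S$. Their formula does not give the field equations beyond Einstein gravity, and its successors need either an entropy that depends only on the horizon radius or an effective fluid. In this paper we derive a formula that keeps $N_{sur}=4S$ and is exact for a Friedmann-Robertson-Walker universe in every local diffeomorphism-invariant theory, in any dimension and with any spatial curvature. In theories of a metric and scalars, $S$ is the Wald entropy in de Sitter space and the Hollands-Wald-Zhang dynamical entropy at first order. Under a convexity condition, and when the sphere action is bounded, we prove the nonperturbative bound $S+M/T\leq S_{dS}$, where $M$ is the matter energy inside the horizon. The $f(R)$ theory and the deformed Ho\v{r}ava-Lifshitz theory are worked out, and their true Friedmann equations are recovered.
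\end{abstract}

\pacs{04.50.-h, 04.70.Dy, 98.80.Jk}

\keywords{Emergent phenomena, FRW universe, Noether charge, entropy bound}

\maketitle

\section{INTRODUCTION}
Horizons have a temperature and an entropy \cite{bch,hawking,gh}, and this suggests that the equations of gravity are thermodynamic in nature. Jacobson \cite{jacobson} obtained the Einstein equations from the Clausius relation, and Verlinde \cite{verlinde} described gravity as an entropic force. Padmanabhan \cite{pad2010} showed that static horizons obey a law of equipartition in a general theory of gravity, with a surface density of degrees of freedom (DOF) fixed by the Wald entropy \cite{wald,iw}.

Padmanabhan \cite{pad2012} then applied this idea to cosmology. In his picture space emerges at a rate set by $N_{sur}-N_{bulk}$, the excess of the DOF on the horizon over those inside it, and this rule gives the dynamics of a flat Friedmann-Robertson-Walker (FRW) universe. Cai \cite{cai} treated Gauss-Bonnet and Lovelock gravity, and Sheykhi \cite{sheykhi} added spatial curvature. Each extension required its own count of the surface DOF. Tu and Chen \cite{tu} proposed instead the universal rule $N_{sur}=4S$, with $S$ the horizon entropy. Ai, Hu, Chen and Deng \cite{ai} built a unified formula on this rule, applied it to the $f(R)$ theory and the deformed Ho\v{r}ava-Lifshitz (HL) theory, and left its origin as an open question.

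The most general formulas known to us are those of Hassan Basari, Krishna and Mathew. In Ref.~\cite{basari} they derived a law from the first law of thermodynamics for any entropy that is a function of the horizon radius, and found that $N_{sur}=4S$ had to be given up. In Ref.~\cite{basari2} they observed that the $f(R)$ equation of Ref.~\cite{ai} disagrees with the field equations, and they treated that theory with an effective fluid and an entropy production term. A related line of work expresses the Noether current of a general foliation as a departure from equipartition, in Einstein \cite{pad2014} and Lovelock \cite{cp} gravity. For these two kinds of theories the approach to equipartition has also been linked to the maximization of entropy at late times \cite{km}.

However, a generic covariant Lagrangian gives Friedmann equations of higher order, and its entropy is not a function of the radius. In this paper we find a formula that is exact for all local covariant Lagrangians, with any number of derivatives and any additional tensor fields. The rule $N_{sur}=4S$ survives, provided that $S$ includes a dynamical correction and that the bulk is counted with the Komar energy proper to the theory. The formula also yields an exact expression for $S$, from which an entropy bound follows at every instant and arbitrarily far from de Sitter space.

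The formula is stated and proved in Sec.~II. In Sec.~III we identify $S$ and prove the bound. Section IV treats the $f(R)$ and deformed HL theories, and Sec.~V contains the discussion. We set $\hbar=c=k_B=1$ and $G=L_p^{n-1}$, where $n\geq2$ is the number of spatial dimensions.

\section{EXACT FORMULA FOR THE EMERGENCE OF COSMIC SPACE}
We begin with the earlier formulas. For a FRW universe with scale factor $a$, Hubble rate $H=\dot a/a$ and spatial curvature $k$, put
\begin{equation}
\psi=H^2+\frac{k}{a^2},\qquad \chi=\dot H+H^2,\qquad\text{so that}\qquad \dot\psi=2H(\chi-\psi).
\label{psichi}
\end{equation}
We assume $\psi>0$ and $H\neq0$. The apparent horizon has radius, area, volume and temperature
\begin{equation}
r=\psi^{-1/2},\qquad A=n\Omega_nr^{n-1},\qquad V=\Omega_nr^n,\qquad T=\frac{1}{2\pi r},
\end{equation}
where $\Omega_n$ is the volume of the unit ball. For $n=3$ and $k=0$, Padmanabhan's law \cite{pad2012} reads
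\begin{equation}
\frac{dV}{dt}=L_p^2(N_{sur}-N_{bulk}),
\label{pad}
\end{equation}
with $N_{sur}=A/L_p^2$, $N_{bulk}=-2E/T$ and $E=(\rho+3p)V$. The proposal of Ref.~\cite{ai} is
\begin{equation}
\frac{\alpha}{(n-1)H}\frac{dN_{sur}}{dt}=N_{sur}-N_{bulk},\qquad N_{sur}=4S,\qquad \alpha=\frac{n-1}{2(n-2)}.
\label{ai}
\end{equation}
The law of Ref.~\cite{basari} is
\begin{equation}
\frac{4}{(n-1)H}\frac{dS}{dt}=\frac{8\rho V}{(n-1)T}+\frac{4[(n-2)\rho+np]V}{(n-1)T}.
\label{bas}
\end{equation}
Its first term serves as $N_{sur}$, after $\rho$ has been expressed through $S(r)$ by integrating $TdS=-Vd\rho$.

Now consider the general action
\begin{equation}
\frac{1}{16\pi G}\int d^{n+1}x\sqrt{-g}\,L(g,R_{abcd},\nabla R_{abcd},\dots,\phi,\nabla\phi,\dots)+I_m.
\label{action}
\end{equation}
Here $L$ is a smooth scalar containing finitely many derivatives, and $\phi$ is any collection of tensor fields. The action $I_m$ describes minimally coupled, conserved matter with density $\rho$ and pressure $p$. All fields are homogeneous and isotropic, and we describe them by their components in the comoving orthonormal frame. In this frame
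\begin{equation}
R^{0i}{}_{0j}=\chi\,\delta^i_j,\qquad R^{ij}{}_{kl}=\psi\,(\delta^i_k\delta^j_l-\delta^i_l\delta^j_k).
\end{equation}
On such tensors $\nabla_0$ acts as $d/dt$, and $\nabla_i$ acts as $H$ times a boost generator. Hence $L$ reduces to a function of $q\in\{\psi,\chi,\phi,H\}$ and of the proper time derivatives $q^{(j)}$. The factors of $H$ that come from $\nabla_i$ are kept as a separate argument, and Eq.~\eqref{psichi} is not used when partial derivatives are taken.

With $\mathcal D=d/dt+nH$, define the momenta
\begin{equation}
\pi_{q,j}=\sum_{i\geq0}(-\mathcal D)^i\frac{\partial L}{\partial q^{(i+j)}},
\end{equation}
and from them
\begin{align}
W&=\frac{\pi_{\chi,0}}{2n},\qquad U=\frac{\pi_{\psi,0}}{n(n-1)},\qquad K=\sum_q\sum_{j\geq1}\pi_{q,j}\,q^{(j)},\label{WUK}\\
Y&=\dot W+(n-1)H(W-U)-\frac{\pi_{H,0}}{2n}.\label{Y}
\end{align}
Let $P^{abcd}$ be the Euler derivative of $L$ with respect to the Riemann tensor, regarded as an independent field \cite{iw}. By construction $P^{abcd}\delta R_{abcd}=2nW\delta\chi+n(n-1)U\delta\psi$, so that
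\begin{equation}
P^{0i}{}_{0j}=\tfrac12W\delta^i_j,\qquad P^{ij}{}_{kl}=\tfrac12U(\delta^i_k\delta^j_l-\delta^i_l\delta^j_k).
\end{equation}
Wald's expression for the entropy is therefore $S_W=AW/4G$, and $W/G$ is the surface density of DOF of Ref.~\cite{pad2010}.

We define the horizon entropy and the Komar energy by
\begin{equation}
S=\frac{A}{4G}\left(W-r^2HY\right),\qquad E=2\left(\rho+\frac{K-L}{16\pi G}\right)V.
\label{SE}
\end{equation}
For $L=L(g,R_{abcd})$ one has $K=0$, and the density in $E$ is the Komar density that Padmanabhan assigned to a general theory \cite{pad2010}. The term $K$ ensures that $E$ does not change when a minimally coupled scalar is moved from $I_m$ into $L$. The same holds for a cosmological constant. Our first result is the following.

\emph{In every theory \eqref{action}, when the fields $\phi$ obey their own equations, the gravitational field equations of a FRW universe are equivalent to}
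\begin{equation}
\frac{1}{(n-1)H}\,\frac{W}{G}\,\frac{dA}{dt}=N_{sur}-N_{bulk},\qquad N_{sur}=4S,\qquad N_{bulk}=-\frac{2E}{T}.
\label{law}
\end{equation}

To prove this, replace $dt$ by $(1+\nu)dt$, with $\nu(t)$ infinitesimal and of compact support. Hold $a$ and the frame components of $\phi$ fixed. This differs from a variation of the metric alone only by multiples of the $\phi$ equations. We have
\begin{equation}
\delta H=-H\nu,\qquad \delta\psi=-2H^2\nu,\qquad \delta\chi=-2\chi\nu-H\dot\nu,
\end{equation}
and $\delta q^{(j+1)}=d(\delta q^{(j)})/dt-\nu q^{(j+1)}$. Integrating by parts from the highest derivative downward gives
\begin{align}
\delta\int dt\,a^nL&=\int dt\,a^n\Big[\nu(L-K)+\sum_q\pi_{q,0}\,\delta q\Big]\nonumber\\
&=\int dt\,a^n\nu\Big[L-K-H\pi_{H,0}-2n(n-1)H^2U-4n\chi W+2n\mathcal D(HW)\Big].
\end{align}
Here $\mathcal D(HW)=\chi W+H\dot W+(n-1)H^2W$, and the matter action varies by $-\int dt\,a^n\nu\rho$. The time-time field equation is thus
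\begin{equation}
16\pi G\rho=\mathcal E\equiv L-K-2n(\chi W-HY).
\label{tt}
\end{equation}
On the other hand, Eqs.~\eqref{psichi} and \eqref{SE} give
\begin{align}
\frac{W\dot A}{(n-1)GH}&=\frac{Ar^2}{G}\,W(\psi-\chi),\label{lhs}\\
N_{sur}&=\frac{Ar^2}{G}\,(\psi W-HY),\label{nsur}\\
N_{bulk}&=\frac{Ar^2}{2nG}\,(L-K-16\pi G\rho).
\end{align}
Whether or not the field equations hold, it follows that
\begin{equation}
N_{sur}-N_{bulk}-\frac{W\dot A}{(n-1)GH}=\frac{Ar^2}{2nG}\,(16\pi G\rho-\mathcal E).
\end{equation}
So Eq.~\eqref{law} is equivalent to Eq.~\eqref{tt}. By symmetry the only other field equation is $16\pi Gp=\mathcal P$, where $\mathcal P$ obeys the Bianchi identity $\dot{\mathcal E}+nH(\mathcal E+\mathcal P)=0$. Since $H\neq0$, this equation follows from Eq.~\eqref{tt} and the conservation of matter. The proof is complete.

The left side of Eq.~\eqref{law} is that of Eq.~\eqref{ai} without $\alpha$, except that it counts only the DOF added by the growth of the area at fixed density. In terms of the volume,
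\begin{equation}
\frac{dV}{dt}=\frac{G}{W}\,Hr\,(N_{sur}-N_{bulk}).
\label{vol}
\end{equation}
This is Sheykhi's form of the law, with the Planck area replaced by the area per DOF of the theory. Where $W\neq0$, the horizon is stationary exactly when $N_{sur}=N_{bulk}$.

The derivation also answers the question of origin raised in Ref.~\cite{ai}. The formula is the constraint that follows from time reparametrization invariance, and its surface term is a Noether charge. To see the latter for $L=L(g,R_{abcd})$, recall that the Noether potential of a vector field $\xi$ is \cite{pad2010}
\begin{equation}
J^{ab}=2P^{abcd}\nabla_c\xi_d-4\xi_d\nabla_cP^{abcd}.
\end{equation}
In a FRW universe $\nabla_cP^{ci}{}_{0j}=\frac12Y\delta^i_j$. If the index $1$ denotes the outward radial direction, then $J^{01}=2\kappa W+2Y\xi^1$, where $2\kappa=\nabla^0\xi^1-\nabla^1\xi^0$. On the horizon let $\xi$ equal the Kodama vector, for which $\xi^1=-Hr$, and let $\kappa=2\pi T$. The static Killing vector of de Sitter space has both properties. The charge of $\xi$ is then
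\begin{equation}
\frac{A}{16\pi G}\,J^{01}=TS.
\end{equation}
The use of the Kodama vector in Wald's charge goes back to Refs.~\cite{hma,wu}. There the charge is normalized with the dynamical surface gravity, whereas here $\kappa$ is fixed by $T$.

We next recover the earlier laws. For $L=R=2n\chi+n(n-1)\psi$ we have $W=U=1$ and $Y=K=0$. The trace equation $R=16\pi G(\rho-np)/(n-1)$ gives
\begin{equation}
N_{sur}=\frac AG,\qquad E=\frac{2[(n-2)\rho+np]}{n-1}\,V.
\end{equation}
For $n=3$, Eq.~\eqref{law} becomes Eq.~\eqref{ai}, and for $k=0$ it becomes Eq.~\eqref{pad}. For larger $n$, multiplying Eq.~\eqref{vol} by $\alpha$ gives the Einstein laws of Refs.~\cite{cai,sheykhi}.

More generally, let $L(g,R_{abcd})$ be affine in $\chi$. This is the condition for second-order Friedmann equations \cite{mm}, and Lovelock gravity satisfies it. Write
\begin{equation}
L=L_0(\psi)+2nW(\psi)(\chi-\psi).
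\end{equation}
At $\chi=\psi$ the tensor $P^{abcd}$ is Lorentz invariant, so $W=U$ there and $L_0'=n(n+1)W$. It follows that $(n-1)(U-W)=2(\chi-\psi)W'$, and hence $Y=0$ and $S=S_W$. Equation \eqref{tt} becomes $16\pi G\rho=L_0-2n\psi W$, and differentiating it gives
\begin{equation}
16\pi G\,d\rho=\left[n(n-1)W-2n\psi W'\right]d\psi=-\frac{8nG}{Ar^2}\,dS.
\end{equation}
This is $TdS=-Vd\rho$, which together with $\dot\rho=-nH(\rho+p)$ is Eq.~\eqref{bas}. Thus for these theories the law of Ref.~\cite{basari} is a consequence of Eq.~\eqref{law}.

\section{THE HORIZON ENTROPY AND ITS UPPER BOUND}
Once the left side of Eq.~\eqref{law} and the Komar energy are chosen, the field equations leave no freedom in $N_{sur}$. We must still show that the resulting $S$ behaves as an entropy.

In this section the fields $\phi$ are scalars, $L$ is parity even, and the cosmological constant is included in $L$. Let $L_{(0)}$ be $L$ with all covariant derivatives set to zero. We may assume that $L-L_{(0)}$ is at least quadratic in the derivatives. Indeed, a term linear in $\nabla R_{abcd}$ or $\nabla\phi$ and free of other derivatives would have an odd number of indices. A term linear in a higher derivative becomes quadratic after one integration by parts.

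Let $L_0(\psi,\phi)$ be the value of $L_{(0)}$ at $\chi=\psi$, and define
\begin{align}
I(\psi,\phi)&=\frac{V}{16\pi GT}\,L_0=\frac{Ar^2}{8nG}\,L_0,\label{I}\\
B&=L_0-L+K+2nW(\chi-\psi).\label{B}
\end{align}
Since $V/T$ is the volume of the round $(n+1)$-sphere of radius $r$, the function $I$ is minus the Euclidean action of that sphere. It is well known that its critical values are de Sitter entropies \cite{gh,adls}. Here we need it away from its critical points.

By Eq.~\eqref{tt}, $2n(\psi W-HY)=L_0-B-16\pi G\rho$. Inserting this in Eq.~\eqref{nsur} and writing $M=\rho V$, we obtain an exact identity valid on every FRW solution:
\begin{equation}
S+\frac MT=I(\psi,\phi)-\frac{Ar^2}{8nG}\,B.
\label{master}
\end{equation}
Our second result follows from it.

\emph{In a de Sitter vacuum with constant scalars, $S$ equals the Wald entropy $S_{dS}$. For any smooth family of FRW solutions that passes through this vacuum at $\epsilon=0$,}
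\begin{equation}
S=S_{dS}-\frac MT+O(\epsilon^2).
\label{first}
\end{equation}

For the proof, let $z$ stand for $\chi-\psi$ and all time derivatives of $\psi$, $\chi$ and $\phi$. These quantities vanish in the vacuum. The components of every covariant derivative of $R_{abcd}$ or $\phi$ are linear in $z$, so $L=L_{(0)}+O(z^2)$, and $H$ appears only in the remainder. Hence $\pi_{H,j}=O(z^2)$ for all $j$, and $\pi_{q,j}=O(z)$ for $j\geq1$. This gives $K=O(z^2)$ and $2nW=\partial_\chi L_{(0)}+O(z)$. Taylor's theorem in $\chi$ then shows that $B=O(z^2)$.

At $z=0$ Lorentz invariance gives $W=U=W_0(\psi,\phi)$, with $\partial_\psi L_0=n(n+1)W_0$. Therefore $Y=0$ and $S=S_W$ there, and the field equations reduce to
\begin{equation}
16\pi G\rho=h\equiv L_0-\frac{2\psi}{n+1}\,\partial_\psi L_0,\qquad \partial_\phi L_0=0.
\label{h}
\end{equation}
Differentiating Eq.~\eqref{I}, we find
\begin{equation}
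\partial_\psi I=-\frac{(n+1)Ar^4}{16nG}\,h.
\label{dI}
\end{equation}
So the de Sitter vacua are exactly the critical points of $I$, and by Eq.~\eqref{master} the critical value is $S_{dS}$. Near such a point $I=S_{dS}+O(\epsilon^2)$ and $B=O(\epsilon^2)$, which proves Eq.~\eqref{first}.

The dynamical entropy of Hollands, Wald and Zhang \cite{hwz,vy} equals the Wald entropy on a stationary horizon, and its first variation obeys the first law on every cut of the horizon. For a cosmological horizon that law reads $T\delta S_{dyn}=-\delta M$, where $\delta M$ is the enclosed Killing energy of matter \cite{zhao}. In the present case this energy is $V\delta\rho$. Equation \eqref{first} therefore shows that $S=S_{dyn}$ through first order.

Unlike a perturbative first law, Eq.~\eqref{master} also controls large departures from equilibrium. Let $L=L(g,R_{abcd},\phi,\nabla\phi)$, which reduces to a function of $\psi$, $\chi$, $\phi$ and $\dot\phi$. Our third result is the following.

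\emph{Suppose that $L$ is convex in $(\chi,\dot\phi)$ at fixed $(\psi,\phi)$, and that $I$ attains a global maximum. Then this maximum is the entropy $S_{dS}$ of a de Sitter vacuum, and every FRW solution satisfies}
\begin{equation}
S+\frac MT\leq S_{dS}
\label{bound}
\end{equation}
\emph{at all times. If the maximum is attained at only one point, equality holds during an interval of time only in that vacuum.}

To prove it, put $v=(\chi-\psi,\dot\phi)$ and regard $L$ as a function of $v$ at fixed $(\psi,\phi)$. Here $K=\dot\phi\cdot\partial L/\partial\dot\phi$ and $2nW=\partial L/\partial\chi$, so Eq.~\eqref{B} becomes
\begin{equation}
B=L(0)-L(v)+v\cdot\partial_vL(v).
\label{breg}
\end{equation}
A convex function lies above its tangent plane at $v$, and hence $B\geq0$. Equation \eqref{master} gives $S+M/T\leq I\leq\max I$. The maximum is a critical point and so is a de Sitter vacuum. If it is unique, equality on an interval forces $\psi$ and $\phi$ to take their vacuum values there. Then $\chi=\psi$ by Eq.~\eqref{psichi} and $\rho=0$ by Eq.~\eqref{h}, which completes the proof.

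No energy condition was used. Without scalars, Eq.~\eqref{dI} shows that the hypothesis on $I$ holds whenever $h(\psi)$ is increasing and has a zero. The convexity hypothesis holds for Lovelock gravity and for $f(R)$ gravity with $f''\geq0$. It also holds for $L=F(\phi)R-Z(\phi)(\nabla\phi)^2-2\mathcal V(\phi)$ with $Z\geq0$, with or without a Gauss-Bonnet coupling.

Since $M/T=2\pi rM$, matter that obeys the Bekenstein bound \cite{bek} has entropy $S_m\leq M/T$. For such matter Eq.~\eqref{bound} gives $S+S_m\leq S_{dS}$. This is Bousso's D-bound \cite{bousso}, obtained here for FRW universes in higher-curvature gravity without assuming a second law or a de Sitter future.

The entropy deficit also limits the departure from equipartition. If $L-\frac12\mu(\chi-\psi)^2$ is still convex for some constant $\mu>0$, then $B\geq\frac12\mu(\chi-\psi)^2$. Equations \eqref{law}, \eqref{lhs} and \eqref{master} then give
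\begin{equation}
(N_{sur}-N_{bulk})^2\leq\frac{16nAr^2W^2}{\mu G}\left(S_{dS}-S-\frac MT\right).
\label{pinsker}
\end{equation}
In this precise sense, maximal entropy implies holographic equipartition.

The hypotheses are locally necessary. Take $L=L(g,R_{abcd})$ and $k=0$, and consider a vacuum at which $h'\neq0$ and $L_{\chi\chi}\equiv\partial_\chi^2L\neq0$. Equation \eqref{tt} contains $\dot\chi$ only through the term $HL_{\chi\chi}\dot\chi$. It can therefore be solved for $\dot\chi$, and $\psi$ and $\chi$ are free initial data for nearby solutions with $\rho=0$. Expanding Eqs.~\eqref{master}, \eqref{dI} and \eqref{breg}, we get
\begin{equation}
S_{dS}-S=\frac{Ar^2}{32nG}\left[(n+1)r^2h'\,(\delta\psi)^2+2L_{\chi\chi}(\chi-\psi)^2\right]+O(\epsilon^3).
\label{second}
\end{equation}

To compare this with the dynamics, expand $L$ in powers of $\chi-\psi=\dot H$. The affine part contributes $h(\psi)$ to $\mathcal E$, as in Sec.~II. At first order the quadratic part adds $L_{\chi\chi}\dot H$ to $2nW$ and $-L_{\chi\chi}\dot H$ to $n(n-1)U$. Thus $\mathcal E=h+HL_{\chi\chi}(\ddot H+nH\dot H)+O(\epsilon^2)$, and for $\rho=0$,
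\begin{equation}
\delta\ddot H+nH\delta\dot H+m^2\delta H=0,\qquad m^2=\frac{2h'}{L_{\chi\chi}}.
\label{mass}
\end{equation}
It follows that $S$ has a local maximum at the vacuum if and only if $h'>0$ and $m^2>0$. The first condition says that the curvature grows with the vacuum energy. The second says that the expanding vacuum is stable against these perturbations.

The same setting shows why the bulk cannot in general be counted with matter alone. Suppose $S_{dS}\neq0$, and suppose that $N_{bulk}$ were $r^{n+1}$ times a function of $\rho$ and $p$. Let $N_{sur}$ be four times any entropy that obeys Eq.~\eqref{first}. For perturbations with $\rho=p=0$ we would have $\delta N_{sur}=0$ and $\delta N_{bulk}=4(n+1)S_{dS}\,\delta r/r$. A law of the form \eqref{ai} would then force $\delta r=0$, and a law of the form \eqref{pad} would make $\delta\dot r$ proportional to $\delta r$. Both conclusions are false, because $\delta r$ and $\delta\dot r$ are independent data.

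\section{THE DYNAMIC EQUATIONS IN THE $f(R)$ THEORY AND THE DEFORMED HL THEORY}
We now apply Eq.~\eqref{law} to the two theories studied in Ref.~\cite{ai}. For $L=f(R)$ we have $W=U=f'$, $Y=\dot f'$ and $K=0$, so that
\begin{equation}
N_{sur}=\frac AG\left(f'-r^2H\dot f'\right),\qquad E=2\left(\rho-\frac{f}{16\pi G}\right)V.
\end{equation}
Substituting these into Eq.~\eqref{law} and using $2n\chi=R-n(n-1)\psi$, we obtain
\begin{equation}
\frac{n(n-1)}{2}\,f'\left(H^2+\frac{k}{a^2}\right)=8\pi G\rho+\frac{Rf'-f}{2}-nH\dot f'.
\end{equation}
This is the Friedmann equation of the theory \cite{dt}, with $\rho$ the true matter density. No entropy production term is needed, and $N_{bulk}$ contains no derivative of the curvature.

For this theory $L_{\chi\chi}=4n^2f''$ and $h'=n[(n-1)f'-2Rf'']$, where $R=n(n+1)\psi$. If $f'>0$, then $f''<0$ implies $h'>0$ and $m^2<0$. Hence $m^2>0$ holds exactly when $f''$ and $h'$ are both positive. A nondegenerate de Sitter vacuum with $f'>0$ is therefore a local maximum of $S$ if and only if it is stable.

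As an example take $n=3$ and $f=R-6H_\Lambda^2+\beta R^2$. Then
\begin{equation}
I=\frac\pi G\left(2r^2-H_\Lambda^2r^4+24\beta\right),\qquad B=36\beta(\chi-\psi)^2,
\end{equation}
and $S_{dS}=\pi(H_\Lambda^{-2}+24\beta)/G$. For any matter and any $k$, Eq.~\eqref{master} becomes
\begin{equation}
S_{dS}-S-\frac MT=\frac{\pi}{GH_\Lambda^2}\left(1-H_\Lambda^2r^2\right)^2+\frac{6\pi\beta}{G}\left(\frac{\dot r}{Hr}\right)^2.
\end{equation}
For $\beta\geq0$ the deficit is a sum of squares. The Wald entropy used in Ref.~\cite{ai} obeys no such bound when $\beta\neq0$. For $k=0$ it equals $\pi(r^2+24\beta+12\beta\dot H/H^2)/G$. This is linear in the free datum $\dot H$, so it exceeds $S_{dS}$ on empty solutions arbitrarily close to de Sitter space.

We turn to the deformed HL theory \cite{horava,ks}, with $n=3$ and with $\lambda=1$ as in Ref.~\cite{ai}. It is of the form \eqref{action} when the unit normal of the foliation is included among the fields $\phi$. Up to a total derivative and to terms containing the Cotton tensor, which vanish in a FRW universe,
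\begin{equation}
L=R+\frac1\omega\left(\frac34\,{}^{(3)}\!R^2-2\,{}^{(3)}\!R_{ij}\,{}^{(3)}\!R^{ij}\right).
\end{equation}
The Gauss equation gives ${}^{(3)}\!R_{ij}=2(\psi-H^2)\delta_{ij}$, and so
\begin{equation}
L=6(\chi+\psi)+\frac3\omega\,(\psi-H^2)^2.
\end{equation}
From Eq.~\eqref{WUK} we find $W=1$, $U=1+k/(\omega a^2)$ and $K=0$, while $\pi_{H,0}=-12Hk/(\omega a^2)$. The two $\omega$-dependent terms in Eq.~\eqref{Y} cancel. Thus $Y=0$ and $N_{sur}=A/G$, and Eq.~\eqref{law} gives
\begin{equation}
H^2+\frac{k}{a^2}+\frac{k^2}{2\omega a^4}=\frac{8\pi G}{3}\rho.
\end{equation}
This is the Friedmann equation of Ref.~\cite{ks}. In particular, a flat universe does not depend on $\omega$. The $\omega$-dependent terms found for $k=0$ in Refs.~\cite{ai,basari} come from assigning the logarithmic black hole entropy to the cosmological horizon, and they do not follow from the action.

\section{DISCUSSION AND CONCLUSION}
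We have shown that one formula, Eq.~\eqref{law}, describes the emergence of cosmic space in every local covariant theory of gravity, with $N_{sur}=4S$ as Refs.~\cite{tu,ai} intended. It differs from Eq.~\eqref{ai} in three ways. The left side counts new area at fixed density of DOF, the entropy carries a dynamical correction, and the Komar energy is that of the theory in question. The earlier laws for Einstein and Lovelock gravity follow from it, and it gives the correct dynamics of the $f(R)$ and deformed HL theories.

Like its predecessors, the formula is equivalent to the field equations and does not derive them from a microscopic model. Its content is that the surface term forced on us is an entropy. For theories of a metric and scalars, this term agrees with the Wald entropy in equilibrium and with the dynamical entropy at first order. Far from equilibrium it obeys the identity \eqref{master}, which gives the bounds \eqref{bound} and \eqref{pinsker} under the stated hypotheses.

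Some limitations remain. Beyond first order $S$ can change when a total derivative is added to $L$, although Eq.~\eqref{law} holds for each choice. We have bounded $S$ but have not shown that it is monotonic. The sign of $B$ has been established only for Lagrangians without derivatives of the curvature or second derivatives of the scalars. Whether Eq.~\eqref{bound} extends to inhomogeneous universes is left open.

\end{document}
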